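\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\textup{OPT}}
\newcommand{\Pin}{P^{in}}
\newcommand{\Pout}{P^{out}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{A Circulation Approach to the\\ Minimum Size $k$-Arc Connected Subgraph Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum size $k$-arc connected subgraph problem asks for the fewest arcs of a directed graph that keep it $k$-arc connected. Laekhanukit, Oveis Gharan and Singh~\cite{LOS12} showed that it can be approximated within $\min\{7/4,1+1/k\}$. Their proof relies on three earlier theorems: the integrality of the rooted connectivity polytope, an algorithm for decomposing its points, and the sparsity of the extreme points of the cut relaxation.

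We give a short proof that assumes none of the three. We redraw each arc so that it runs from the smallest tight set containing its tail to the smallest tight set containing both of its ends. A fractional solution then becomes a flow whose net outflow at every node is a multiple of $k$. Integrality and a sufficient sparsity bound each follow in a few lines, without laminar families. The algorithm solves three linear programs and needs no decomposition.
\end{abstract}

\section{Introduction}

An instance of the {\em minimum size $k$-arc connected spanning subgraph} (min-size $k$-ACSS) problem consists of an integer $k\geq 1$ and a directed graph $G=(V,A)$ that is {\em $k$-arc connected}, meaning that at least $k$ arcs leave every nonempty proper subset of $V$. The task is to select as few arcs as possible while retaining this property.

Joining a cheapest subgraph that is $k$-connected to a root with a cheapest one that is $k$-connected from the root gives a $2$-approximation, an idea that goes back to Frederickson and J\'aJ\'a~\cite{FJ81}. Gabow et al.~\cite{GGTW09} obtained the ratio $1+2/k$ by LP rounding. Laekhanukit, Oveis Gharan and Singh~\cite{LOS12} lowered it to $\min\{7/4,1+1/k\}$ by sampling the two rooted subgraphs independently, guided by an extreme point of the LP relaxation. Hershkowitz, Kehne and Ravi~\cite{HKR21} applied the same rounding to half-integral weighted instances with $k=1$. Recently, Hajiaghayi and Yun~\cite[Appendix~B]{HY26} showed by uncrossing that an extreme point has at most $3|V|-4$ fractional arcs, and deduced that the algorithm of~\cite{LOS12} has ratio $\min\{5/3,1+3/(4k)\}$. For $k=1$, they also obtained a ratio below $3/2$ by a different algorithm.

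\subsection{Our Results}

We give a simpler proof of the main theorem of~\cite{LOS12}. (That paper also has a separate integrality gap construction for the weighted problem, which we do not revisit.)

\begin{theorem}[\cite{LOS12}]\label{thm:main}
Min-size $k$-ACSS can be approximated within a factor of $\min\{7/4,1+1/k\}$ in deterministic polynomial time, for every $k\geq 1$.
\end{theorem}

The arguments in~\cite{LOS12} and~\cite[Appendix~B]{HY26} have three substantial ingredients. The first is the polyhedral description of unions of $k$ disjoint arborescences, due to Edmonds~\cite{Edmonds73} and Frank~\cite{Frank79}. The second is the algorithm of Carr and Vempala~\cite{CV02}, which turns a fractional point into a distribution on such unions. The third is a bound on the number of fractional arcs~\cite{MK04,HY26}, proved by uncrossing the tight cuts until they can be described by laminar families.

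We replace the first and third ingredients by one elementary lemma, which views a fractional solution as a flow whose net outflows are multiples of $k$. Because the net outflows are integers, the fractional arcs contain a cycle, and this gives integrality. Because each sink absorbs at least $k$ units, there are few sinks, and this gives sparsity. The second ingredient is replaced by two linear minimizations. Apart from the polynomial solvability of linear programs and minimum cuts, the proof is self-contained.

Several ideas come from earlier work. The plan of bounding the excess of two rooted subgraphs by $\sum_a x_a(1-x_a)$, and controlling this sum by sparsity, is from~\cite{LOS12}. Our two minimizations amount to the method of conditional expectations applied to their sampling. Associating an arc with the smallest members of a {\em laminar} family that contain its ends is familiar from the tree representations of Edmonds and Giles~\cite{EG77} and from token counting arguments~\cite{LRS11}, and smallest tight sets are a standard tool in submodular optimization~\cite{Frank11}. What we have not seen elsewhere is that this association can be used on the family of {\em all} tight sets, with divisibility by $k$ doing the counting in place of laminarity.

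\subsection{Notations}

Let $n=|V|\geq 2$, and let $\OPT$ be the number of arcs in an optimum solution. Parallel arcs are allowed. We write $\delta^+(U)$ and $\delta^-(U)$ for the sets of arcs of $G$ that leave and enter $U\subseteq V$. For $y\in\mathbb{R}^A$ and $B\subseteq A$, let $y(B)=\sum_{a\in B}y_a$, and let $F(y)=\{a: 0<y_a<1\}$ be the set of {\em fractional} arcs. The bracket $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

Fix a root $r\in V$ and define
\begin{align*}
\Pin&=\{y\in[0,1]^A : y(\delta^+(U))\geq k \text{ for all } \emptyset\neq U\subseteq V\setminus\{r\}\},\\
\Pout&=\{y\in[0,1]^A : y(\delta^-(U))\geq k \text{ for all } \emptyset\neq U\subseteq V\setminus\{r\}\}.
\end{align*}
Reversing all arcs exchanges the two polytopes. Since $\delta^-(U)=\delta^+(V\setminus U)$, their intersection $P=\Pin\cap\Pout$ is the usual cut relaxation. Its integral points are exactly the characteristic vectors of the $k$-arc connected spanning subgraphs. Every $x\in P$ satisfies
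\begin{equation}\label{eq:degree}
x(A)=\sum_{v\in V}x(\delta^+(\{v\}))\geq kn.
\end{equation}

\section{An Approximation Algorithm via Circulations}

This section proves Theorem~\ref{thm:main}. We begin with the lemma and its two consequences, and then state and analyze the algorithm.

A {\em redrawing} of $G$ is a directed graph $D$ with the same arc set $A$, in which the arcs have been given new ends. Loops are allowed, and we call the vertices of $D$ {\em nodes}. For $d\in\mathbb{R}^A$, the {\em net outflow} $\partial d(W)$ at a node $W$ is the sum of $d$ over the arcs with tail $W$, minus its sum over the arcs with head $W$. We call $d$ a {\em circulation} if all its net outflows are zero. Its entries may have either sign.

\begin{lemma}\label{lem:redraw}
For every $y\in\Pin$, there is a redrawing $D$ of $G$ such that
\begin{enumerate}
\item[(a)] at most $n$ nodes are tails of arcs;
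\item[(b)] the net outflow of $y$ at each node is an integer multiple of $k$;
\item[(c)] if $d$ is a circulation in $D$ supported on $F(y)$, then $y\pm\epsilon d\in\Pin$ for all sufficiently small $\epsilon>0$.
\end{enumerate}
The same statement holds for $\Pout$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $\Pin$. Call a nonempty set $U\subseteq V\setminus\{r\}$ {\em tight} if $y(\delta^+(U))=k$. If two tight sets $U$ and $W$ meet, then
\[
2k\leq y(\delta^+(U\cap W))+y(\delta^+(U\cup W))\leq y(\delta^+(U))+y(\delta^+(W))=2k,
\]
where the second inequality holds arc by arc. Hence $U\cap W$ is tight.

Let the node set $\N$ consist of $V$ and all tight sets. It is closed under nonempty intersections, so for $u,v\in V$ there is a unique smallest node $\cl{u}$ containing $u$, and a unique smallest node $\cl{u,v}$ containing both $u$ and $v$. Redraw each arc $(u,v)$ as an arc from $\cl{u}$ to $\cl{u,v}$. Property (a) is immediate.

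For any node $U$, we have $\cl{u}\subseteq U$ exactly when $u\in U$, and $\cl{u,v}\subseteq U$ exactly when $u,v\in U$. Therefore, for all $d\in\mathbb{R}^A$ and $U\in\N$,
\begin{equation}\label{eq:key}
\sum_{W\in\N:\,W\subseteq U}\partial d(W)
=\sum_{a=(u,v)\in A}d_a\bigl([u\in U]-[u,v\in U]\bigr)
=d(\delta^+(U)).
\end{equation}
For $d=y$, the right side is $k$ when $U$ is tight and $0$ when $U=V$. By induction on $|U|$, every $\partial y(U)$ is a multiple of $k$, which is (b).

If $d$ is a circulation, then~\eqref{eq:key} gives $d(\delta^+(U))=0$ for every tight $U$. If $d$ is also supported on $F(y)$, then moving along $\pm d$ preserves every constraint of $\Pin$ that $y$ satisfies with equality. The other constraints have slack, and (c) follows.
\end{proof}

The graph $D$ is used only in the analysis. Its first use is a short proof of the integrality theorem of Frank~\cite{Frank79} for these polytopes.

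\begin{corollary}\label{cor:integral}
All extreme points of $\Pin$ and of $\Pout$ are integral.
\end{corollary}

\begin{proof}
Let $y$ be a point of either polytope with $F(y)\neq\emptyset$, and let $D$ be its redrawing. The net outflows of $y$ are integers by (b), so no node has degree exactly one in $F(y)$, where a loop counts twice. Thus, ignoring directions, $F(y)$ contains a cycle of $D$, possibly of length one or two. Traverse this cycle, and let $d$ be $1$ on its forward arcs, $-1$ on its backward arcs and $0$ elsewhere. Then $d$ is a nonzero circulation, and by (c) the point $y$ is not extreme.
\end{proof}

Its second use is a sparsity bound. By~\eqref{eq:degree}, this bound is weaker than the bound $4n$ of Melkonian and Tardos~\cite{MK04}, but it is all that the theorem requires.

\begin{corollary}\label{cor:sparse}
Every extreme point $x$ of $P$ satisfies $|F(x)|\leq 4x(A)/k$.
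\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:redraw} to $x\in\Pin$, and consider the nodes incident to $F(x)$. By (a), at most $n$ of them are tails of arcs. Each of the others has positive inflow and no outflow, so by (b) its inflow is at least $k$. The inflows of all nodes sum to $x(A)$. Hence the number of nodes incident to $F(x)$ is at most $n+x(A)/k$, which by~\eqref{eq:degree} is at most $2x(A)/k$. The same count holds in the redrawing for $x\in\Pout$.

Requiring a vector $d$ supported on $F(x)$ to be a circulation in both redrawings therefore imposes at most $4x(A)/k$ homogeneous linear equations. If $|F(x)|$ were larger than this, there would be a nonzero solution $d$. By (c), we would have $x\pm\epsilon d\in\Pin\cap\Pout$ for small $\epsilon>0$, and $x$ would not be extreme.
\end{proof}

We can now state the algorithm. After solving the relaxation, it optimizes over $\Pin$ and then over $\Pout$, each time discounting every arc by its value in the preceding solution.

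\begin{algorithm}[htb]
\caption{Three Linear Programs for Min-Size $k$-ACSS}
\label{alg:main}
\begin{algorithmic}[1]
\STATE Find an extreme point $x$ of $P$ that minimizes $x(A)$.
\STATE Find an extreme point $y$ of $\Pin$ that minimizes $\sum_{a\in A}(1-x_a)\,y_a$.
\STATE Find an extreme point $z$ of $\Pout$ that minimizes $\sum_{a\in A}(1-y_a)\,z_a$.
\RETURN $H=\{a\in A: y_a=1 \text{ or } z_a=1\}$.
\end{algorithmic}
\end{algorithm}

For the running time we use the following standard fact~\cite{GLS88}: if a nonempty polytope is defined by inequalities of polynomial encoding length that can be separated in polynomial time, then an extreme point minimizing a given rational linear function can be found in polynomial time. Our three polytopes contain the all-ones vector, and their cut constraints are separated by minimum cut computations between $r$ and the other vertices. So Algorithm~\ref{alg:main} runs in deterministic polynomial time, and the next statement completes the proof of Theorem~\ref{thm:main}.

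\begin{theorem}
The subgraph $(V,H)$ found by Algorithm~\ref{alg:main} is $k$-arc connected, and $|H|\leq\min\{7/4,1+1/k\}\cdot\OPT$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:integral}, $y$ and $z$ are $0/1$ vectors. The characteristic vector of $H$ dominates both, so it lies in $\Pin\cap\Pout$, and $(V,H)$ is $k$-arc connected.

Write $F=F(x)$. Since $x$ is feasible in Step~3 and in Step~2,
\begin{align}
|H|&=y(A)+\sum_{a\in A}(1-y_a)z_a\;\leq\; y(A)+\sum_{a\in A}(1-y_a)x_a\nonumber\\
&=x(A)+\sum_{a\in A}(1-x_a)y_a\;\leq\; x(A)+\sum_{a\in F}(1-x_a)x_a.\label{eq:excess}
\end{align}
Expanding $(t-\frac12)^2\geq0$ and $(t-\frac14)^2\geq 0$ gives $(1-t)t\leq\frac14$ and $(1-t)t\leq\frac t2+\frac1{16}$. By Corollary~\ref{cor:sparse}, the last sum in~\eqref{eq:excess} is therefore at most each of
\[
\frac{|F|}{4}\leq\frac{x(A)}{k}
\qquad\text{and}\qquad
\frac{x(A)}{2}+\frac{|F|}{16}\leq\frac{3}{4}\,x(A).
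\]
As $x(A)\leq\OPT$, both bounds on $|H|$ follow.
\end{proof}

\begin{remark}
Any sharper sparsity bound can be substituted into~\eqref{eq:excess}. If one imports the bound $|F|\leq 3n-4$ of~\cite{HY26}, which we do not reprove, then $(1-t)t\leq\min\{\frac14,\frac t3+\frac19\}$ shows that Algorithm~\ref{alg:main} also attains their ratio $\min\{5/3,1+3/(4k)\}$.
\end{remark}

\section{Conclusion}

We derived the $\min\{7/4,1+1/k\}$-approximation for min-size $k$-ACSS from identity~\eqref{eq:key}, which uses only that tight sets are closed under nonempty intersections. The proof of integrality needs the net outflows to be integers, while the proof of sparsity uses that all cuts have the same requirement $k$. It would be interesting to know whether an equally direct count can recover the bound $3n-4$ of~\cite{HY26}.

\end{document}
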